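\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\enr}{\varepsilon}
\newcommand{\Iamp}{I_X^{\mathrm{amp}}}

\begin{document}

\title[Counting Enriques involutions]
{An elementary proof of the Shimada--Veniani formula for Enriques involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada and Veniani put the conjugacy classes of Enriques involutions on a K3
surface in bijection with certain double cosets in the orthogonal group of a
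discriminant form. We prove their theorem from textbook facts about surfaces and
division with remainder. Neither Nikulin's surjectivity theorem nor the
classification of non-symplectic involutions is needed. As an application, we
treat the singular K3 surface of discriminant $7$ by hand.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a complex K3 surface with N\'eron--Severi lattice $S_X$ and
transcendental lattice $T_X$. An \emph{Enriques involution} is an automorphism of
$X$ of order $2$ without fixed points. We write $\aut(X)$ for the image of
$\Aut(X)$ in $\OG(S_X)$, and $q(S_X)$ for the discriminant form of $S_X$. The Hodge
isometries of $T_X$ act on $q(S_X)\cong -q(T_X)$ through a subgroup
$\OG(q(S_X),\omega_X)$ of $\OG(q(S_X))$.

Let $L_{10}$ be the even unimodular lattice of signature $(1,9)$. Let $I_X$ be the
set of primitive sublattices $M\subset S_X$ that are isomorphic to $L_{10}(2)$ and
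are orthogonal to no $(-2)$-vector of $S_X$. (In~\cite{SV} these appear as
primitive embeddings modulo $\OG(L_{10}(2))$.) For $M\in I_X$, let $\OG(q(S_X),M)$
be the image in $\OG(q(S_X))$ of the stabilizer of $M$ in $\OG(S_X)$. Our subject
is the main result of Shimada and Veniani.

\begin{theorem}[{\cite[Theorem 3.1.9]{SV}}]\label{thm:main}
Let $M_1,\dots,M_r$ represent the orbits of $\OG(S_X)$ on $I_X$. The Enriques
involutions of $X$, up to conjugation in $\aut(X)$ or equivalently in $\Aut(X)$,
are in bijection with
\[
\bigsqcup_{i=1}^{r}\;\OG(q(S_X),M_i)\,\backslash\,\OG(q(S_X))\,/\,\OG(q(S_X),\omega_X).
\]
The involution with fixed lattice $M_i^g$, where $g\in\OG(S_X)$, corresponds to the
double coset of the image of $g$.
\end{theorem}

Ohashi~\cite[Theorem 2.3]{Ohashi} had obtained this count assuming that $T_X$ has
no Hodge isometries other than $\pm1$ and that $\OG(S_X)\to\OG(q(S_X))$ is
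surjective. Shimada and Veniani removed both assumptions. Besides the Torelli
theorem, their proof depends on two substantial results of Nikulin. The first is
the surjectivity criterion \cite[Theorem 1.14.2]{Nikulin1979}, which rests on the
$p$-adic theory of quadratic forms and on strong approximation. The second, which
enters through \cite[Proposition 2.2]{Ohashi}, is the classification of the fixed
loci of non-symplectic involutions \cite[Theorem 4.2.2]{Nikulin1981}.

We use neither. In place of the second, we observe that a surface with even
intersection form has no $(-1)$-curve. In place of the first, we give a short
direct proof of the following statement, in which $U$ is the hyperbolic plane.

\begin{theorem}\label{thm:lift}
If an even lattice $S$ contains a sublattice isomorphic to $U(2)$, then
$\OG(S)\to\OG(q(S))$ is surjective.
\end{theorem}

An explicit formula lifts any element of $\OG(q(S))$ to $S\oplus U^{\oplus n}$,
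and division with remainder then removes the copies of $U$ one at a time. The
argument involves no genera, spinor norms or normal forms of finite quadratic
forms.

\begin{remark}
Theorem~\ref{thm:lift} can be deduced from Nikulin's criterion, so our
contribution is its proof. The ingredients have the following history. That the
discriminant form determines an even lattice up to unimodular summands goes back
to Kneser--Puppe and Durfee, and Wall~\cite{Wall1972} gave a direct proof;
Lemma~\ref{lem:add} is a version of this result. Lemma~\ref{lem:cancel} is
modelled on the classical argument with Eichler transvections for lattices with two
hyperbolic planes (\cite{Eichler}, \cite{Wall1962}; see
\cite[Proposition 3.3]{GHS}). Our point is that it still works when the second
plane is replaced by a copy of $U(2)$, which need not be an orthogonal summand. The
two uses of the Weyl group in Proposition~\ref{prop:weyl} are taken from
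Ohashi~\cite[Lemma 1.4(2) and Theorem 2.3, Steps 1--2]{Ohashi}.
\end{remark}

Section~\ref{sec:prelim} lists what we quote for the proof of
Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:lift} in Section~\ref{sec:lift}
and Theorem~\ref{thm:main} in Section~\ref{sec:enriques}.
Section~\ref{sec:seven} is an application to the singular K3 surface of
discriminant~$7$. We do not revisit the computer-generated tables of~\cite{SV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
Lattices are integral and non-degenerate, and isometries act on the right.
Multiplying the form of $L$ by $n$ gives the lattice $L(n)$. For an even lattice
$L$ with dual $L^\vee$, the discriminant form $q(L)$ is the group $L^\vee/L$ with
the function $\intf{x,x}\bmod 2\Z$. An isometry $g$ between even lattices induces
an isomorphism $q(g)$ of discriminant forms. If $H$ is even and unimodular, we
identify $q(L\oplus H)$ with $q(L)$. We recall a standard fact.

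\begin{lemma}\label{lem:split}
An even unimodular lattice $H$ of rank $2n$ with a totally isotropic subgroup of
rank $n$ is isomorphic to $U^{\oplus n}$.
\end{lemma}

\begin{proof}
Let $V\subset H\otimes\Q$ be the span of the subgroup. Choose a primitive
$e\in V\cap H$ and an $f\in H$ with $\intf{e,f}=1$. Then $e$ and
$f-\frac12\intf{f,f}e$ span a copy of $U$, so $H=U\oplus H'$. The space
$V\cap f^\perp\subset H'\otimes\Q$ has dimension $n-1$, and induction applies.
\end{proof}

\subsection{Surfaces}
If $X$ is not projective, it has no Enriques involution and $I_X$ is empty. We
therefore assume that $X$ is projective. A \emph{chamber} is a connected component
of the open set of those $x\in S_X\otimes\R$ with $\intf{x,x}>0$ that are
orthogonal to no $(-2)$-vector of $S_X$. Let $W$ be the normal subgroup of
$\OG(S_X)$ generated by $-1$ and the reflections in $(-2)$-vectors. We use four
textbook facts.

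\begin{enumerate}
\item[(F1)] The ample cone is a chamber, and $W$ permutes the chambers simply
transitively \cite[Chapter 8]{Huybrechts}.
\item[(F2)] A Hodge isometry of $H^2(X,\Z)$ that takes some ample class to an ample
class is induced by a unique automorphism of $X$ (the Torelli theorem;
\cite[Chapters 7 and 15]{Huybrechts}).
\item[(F3)] The sublattice of $H^2(X,\Z)$ fixed by an Enriques involution lies in
$S_X$ and is isomorphic to $L_{10}(2)$ \cite[Section VIII.19]{BHPV}.
\item[(F4)] A smooth projective surface without $(-1)$-curves has nef canonical
class, unless it is $\mathbb P^2$ or a $\mathbb P^1$-bundle over a curve
\cite[Theorem 1.29]{KM}. These exceptions have $b_2\le2$.
\end{enumerate}

Let $\Gamma\subset\OG(S_X)$ be the inverse image of $\OG(q(S_X),\omega_X)$. Since
$H^2(X,\Z)/(S_X\oplus T_X)$ is the graph of the isomorphism $q(S_X)\cong-q(T_X)$,
the elements of $\Gamma$ are exactly the restrictions of the Hodge isometries of
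$H^2(X,\Z)$. In particular $W\subset\Gamma$. By (F2), the stabilizer of the ample
cone in $\Gamma$ is $\aut(X)$. Hence (F1) gives
\begin{equation}\label{eq:semidirect}
\Gamma=W\rtimes\aut(X).
\end{equation}

\section{Lifting automorphisms of the discriminant form}\label{sec:lift}

\subsection{Adding hyperbolic planes}

\begin{lemma}\label{lem:add}
Let $S$ be an even lattice of rank $n$. Every $\xi\in\OG(q(S))$ is induced by an
isometry of $S\oplus U^{\oplus n}$.
\end{lemma}

\begin{proof}
As $S^\vee$ is free, $\xi$ lifts to a group homomorphism
$\alpha\colon S^\vee\to S^\vee$, and $\alpha(S)\subset S$. Consider
\[
H:=\{(y,z)\in S^\vee\times S^\vee\mid z-\alpha(y)\in S\}
\]
with the form $\intf{y,y}-\intf{z,z}$. This is an even lattice because $\xi$
preserves $q(S)$. It contains $S\oplus S(-1)$ with index $|\det S|$, so it is
unimodular. The vectors $(y,y)$ with $y\in S$ form a totally isotropic subgroup, so
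$H\cong U^{\oplus n}$ by Lemma~\ref{lem:split}.

Put $P:=S\oplus H$. Its elements are triples $(x,y,z)$, of square
$\intf{x,x}+\intf{y,y}-\intf{z,z}$. The linear map
\[
j\colon S\otimes\Q\to P\otimes\Q,\qquad j(y):=(\alpha(y),\,y,\,\alpha(y)),
\]
preserves the forms, and satisfies $j(S)\subset P$ and
$j(S^\vee)\subset S^\vee\oplus H=P^\vee$. If $j(y)$ is the orthogonal projection of
a vector $p\in P$ to the image of $j$, then
$\intf{y,S^\vee}=\intf{p,j(S^\vee)}\subset\Z$, so $y\in S$. Therefore
\[
S\oplus H=P=j(S)\oplus H',
\]
where $H'$ is the orthogonal complement of $j(S)$. Comparing determinants, we see
that $H'$ is unimodular. It contains the totally isotropic subgroup of the vectors
$(x,0,x)$ with $x\in S$, so $H'\cong U^{\oplus n}$ as well.

Let $g\in\OG(P)$ be the sum of $j\colon S\to j(S)$ and any isometry $H\to H'$. For
$y\in S^\vee$ we have $(y,0,0)^g=j(y)\equiv(\alpha(y),0,0)\bmod P$. Thus
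$q(g)=\xi$.
\end{proof}

\subsection{Cancelling hyperbolic planes}

\begin{lemma}\label{lem:cancel}
Let $S$ and $S'$ be even lattices, and suppose that $S$ contains isotropic vectors
$a,b$ with $\intf{a,b}=2$. For every isometry $g\colon S'\oplus U\to S\oplus U$
there is an isometry $g_0\colon S'\to S$ with $q(g_0)=q(g)$.
\end{lemma}

\begin{proof}
Write the elements of $S\oplus U$ as $(s,v,t)$, with $s,t\in\Z$ and $v\in S$, of
square $\intf{v,v}-2st$. Thus $U$ has the basis $e=(0,0,1)$, $f=(1,0,0)$. Let $E$
be the group of isometries generated by $(s,v,t)\mapsto(t,v,s)$, by
$(s,v,t)\mapsto(-s,v,-t)$, and by the Eichler transvections
\[
\tau_x\colon(s,v,t)\mapsto
\bigl(s,\;v+sx,\;t+\intf{v,x}+\tfrac12 s\intf{x,x}\bigr),\qquad x\in S.
\]
Taking $v\in S^\vee$ in these formulas, we see that $E$ acts trivially on the
discriminant form. We may therefore compose $g$ with elements of $E$. It suffices
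to arrange that $e^g=e$ and $f^g=f$, for then $g$ restricts to the required $g_0$.

Let $\Omega$ be the $E$-orbit of $e^g$. Every $w\in\Omega$ is isotropic and
satisfies $\intf{w,S\oplus U}=\Z$. Let $m$ be the least non-zero absolute value of
a first or last coordinate of a vector in $\Omega$. It exists, because $\tau_x$
sends $(0,v,0)$ to $(0,v,\intf{v,x})$. The vectors of $\Omega$ with first
coordinate $m$ form a non-empty set stable under all the $\tau_x$. Let $w=(m,v,t)$
be any of them. For $k\in\Z$, the map $\tau_{kb}$ adds $2km$ to $\intf{v,a}$ and
$k\intf{v,b}$ to $t$, while $\tau_{ka}$ adds $k\intf{v,a}$ to $t$.

\begin{enumerate}
\item[(i)] \emph{$m$ divides $\intf{v,a}$ and $\intf{v,b}$.} If
$m\nmid\intf{v,a}$, some $\tau_{kb}$ achieves $0<|\intf{v,a}|<m$. Then some
$\tau_{ka}$ achieves $0<t\le|\intf{v,a}|<m$, contradicting the choice of $m$. The
claim for $b$ follows by symmetry.
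\item[(ii)] \emph{$m$ divides $t$.} By (i), the maps $\tau_{ka}$ and $\tau_{kb}$ do
not change $t$ modulo $m$, and some $\tau_{kb}$ achieves $\intf{v,a}\in\{m,2m\}$.
Then some $\tau_{ka}$ achieves $|t|\le m$. By the choice of $m$, the new $t$ is $0$
or $\pm m$.
\item[(iii)] \emph{$m=1$.} Applying (ii) to $w$ and to $w^{\tau_x}$, we find that
$m$ divides $\intf{v,x}$ for all $x\in S$. Hence
$\Z=\intf{w,S\oplus U}\subset m\Z$.
\end{enumerate}

Now $\tau_{-v}$ sends any isotropic vector $(1,v,t)$ to $f$. So $\Omega$ contains
$f$, hence $e$, and we may assume that $e^g=e$. Then $\intf{f^g,e}=\intf{f,e}$, so
$f^g$ is an isotropic vector of the form $(1,v,t)$. The map $\tau_{-v}$ sends it to
$f$ and fixes $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Lift $\xi\in\OG(q(S))$ to $S\oplus U^{\oplus n}$ by Lemma~\ref{lem:add}, and apply
Lemma~\ref{lem:cancel} to $S\oplus U^{\oplus k}$ for $k=n-1,\dots,0$.
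\end{proof}

\begin{remark}\label{rem:genus}
The following variant is used only in Section~\ref{sec:seven}. Suppose that $S$
contains $U(2)$, and that $S'$ is an even lattice with the same signature and
discriminant form. Then $S'\cong S$. Indeed, run the proof of Lemma~\ref{lem:add}
with a lift $\alpha\colon S'^\vee\to S^\vee$ of an isomorphism $q(S')\to q(S)$. Now
$H$ has signature $(n,n)$, so $H\cong U^{\oplus n}$ by the classification of
indefinite even unimodular lattices \cite[Chapter V]{Serre}. We obtain
$S'\oplus U^{\oplus n}\cong S\oplus U^{\oplus n}$, and Lemma~\ref{lem:cancel}
applies.
\end{remark}

\section{Conjugacy classes of Enriques involutions}\label{sec:enriques}

\subsection{Involutions and sublattices}
Let $M\in I_X$. The orthogonal projection $p$ to $M\otimes\Q$ maps $H^2(X,\Z)$ into
$M^\vee=\frac12M$. Hence $\enr_M:=2p-1$ is an involutive isometry of $H^2(X,\Z)$.
Its fixed lattice is $M$, and it acts as $-1$ on $H^{2,0}(X)$. We use the same
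symbol for its restriction to $S_X$, which also has fixed lattice $M$. In
$\OG(S_X)$ we have
\begin{equation}\label{eq:conj}
g^{-1}\enr_M\,g=\enr_{M^g}.
\end{equation}
Let $\Iamp$ be the set of those $M\in I_X$ that contain an ample class. The next
statement is \cite[Proposition 2.2]{Ohashi}; we give a direct proof.

\begin{proposition}\label{prop:free}
Taking the fixed lattice in $H^2(X,\Z)$ is a bijection from the set of Enriques
involutions of $X$ onto $\Iamp$.
\end{proposition}

\begin{proof}
Fix an ample class $h$. The fixed lattice $M$ of an Enriques involution $\sigma$
contains the ample class $h+\sigma^*h$, so $M\in\Iamp$ by (F1) and (F3). Since
$\sigma^*=\enr_M$, the lattice $M$ determines $\sigma$ by (F2).

Conversely, let $M\in\Iamp$. By (F2), there is an involution $\sigma$ of $X$ with
$\sigma^*=\enr_M$. It negates the holomorphic $2$-form, so near any fixed point it
is a reflection in suitable coordinates. Thus its fixed locus $C$ is a disjoint
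union of smooth curves, the quotient $\pi\colon X\to Y=X/\langle\sigma\rangle$ is a
smooth projective surface, and $\pi^*K_Y=-C$.

The map $\pi^*$ identifies $H^2(Y,\Q)$ with $M\otimes\Q$. It therefore embeds
$(H^2(Y,\Z)/\mathrm{torsion})(2)$ in $M$ with finite index. By Poincar\'e duality
both lattices have determinant $\pm2^{10}$, so the index is $1$ and
$H^2(Y,\Z)/\mathrm{torsion}\cong L_{10}$. This lattice is even, so $Y$ has no
$(-1)$-curve. As $b_2(Y)=10$, the class $K_Y$ is nef by (F4). Hence
$\intf{C,h}=-\intf{\pi^*K_Y,h}\le0$, and $C$ is empty.
\end{proof}

\begin{proposition}\label{prop:weyl}
The natural map $\Iamp/\aut(X)\to I_X/\Gamma$ is bijective.
\end{proposition}

\begin{proof}
Let $M\in I_X$. Each of the countably many $(-2)$-vectors of $S_X$ is orthogonal
only to a proper subspace of $M\otimes\R$. Since $M$ contains vectors of positive
square, $M\otimes\R$ meets some chamber. By (F1), there is a $w\in W$ such that
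$M^w\otimes\R$ meets the ample cone. This cone is open, so $M^w\in\Iamp$. This
proves surjectivity.

Now let $M,M'\in\Iamp$ and $M'=M^\gamma$ with $\gamma\in\Gamma$. Then
$\enr_{M'}=\gamma^{-1}\enr_M\gamma$, and both $\enr_M$ and $\enr_{M'}$ lie in
$\aut(X)$. Apply the homomorphism $\Gamma\to\aut(X)$, $\gamma\mapsto\bar\gamma$,
given by~\eqref{eq:semidirect}. It is the identity on $\aut(X)$, so
$\enr_{M'}=\bar\gamma^{-1}\enr_M\bar\gamma$. Thus $M'=M^{\bar\gamma}$, which proves
injectivity.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:free} and~\eqref{eq:conj}, the conjugacy classes of
Enriques involutions, whether taken in $\Aut(X)$ or in $\aut(X)$, correspond to the
elements of $\Iamp/\aut(X)$. Put $G:=\OG(S_X)$, and let $G_i\subset G$ be the
stabilizer of $M_i$. By Proposition~\ref{prop:weyl},
\[
\Iamp/\aut(X)\;\cong\;I_X/\Gamma\;\cong\;\bigsqcup_{i=1}^r G_i\backslash G/\Gamma,
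\qquad M_i^g\mapsto G_i\,g\,\Gamma .
\]
If $I_X$ is empty, we are done. Otherwise $S_X\supset L_{10}(2)\supset U(2)$, so
$G\to\OG(q(S_X))$ is surjective by Theorem~\ref{thm:lift}. By the definition of
$\Gamma$, it induces an isomorphism of left $G$-sets
\[
G/\Gamma\;\cong\;\OG(q(S_X))/\OG(q(S_X),\omega_X).
\]
Passing to $G_i$-orbits completes the proof.
\end{proof}

\section{The singular K3 surface of discriminant 7}\label{sec:seven}

Shimada and Veniani obtained the following result with the help of a computer.

\begin{corollary}[\cite{SV}]
The K3 surface $X$ of Picard number $20$ with $\det T_X=7$ has exactly two
conjugacy classes of Enriques involutions. The automorphism groups of the quotients
have orders $8$ and $24$.
\end{corollary}

We count the classes by Kneser's method~\cite{Kneser} of embedding definite
lattices in unimodular ones. For the groups we rely on the classification of
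Nikulin and Kondo, in the following form. Let $Y$ be the quotient attached to
$M\in\Iamp$, and let $N$ be the orthogonal complement of $M$ in $S_X$. Let
$K(-2)\subset N$ be generated by the $(-4)$-vectors $u\in N$ such that
$(u+v)/2\in S_X$ for some $(-4)$-vector $v\in M$. The \emph{root invariant} of $Y$
consists of $K$ and the kernel of the map $K/2K\to M/2M$, $u\mapsto v$. If it is
$(E_8\oplus A_1,0)$ or $(D_9,0)$, then $Y$ is of type~I or~II and $\Aut(Y)$ has
order $8$ or $24$, respectively (\cite{Nikulin1984}, \cite{Kondo}).

\begin{proof}
Here $\OG(q(S_X))=\{\pm1\}=\OG(q(S_X),\omega_X)$, so by Theorem~\ref{thm:main} we
must count the $\OG(S_X)$-orbits on $I_X$. The only discriminant forms of order $7$
are $\pm q(A_6)$. By Milgram's formula, the signature modulo $8$ tells them apart.

Let $M\in I_X$ have orthogonal complement $N$. Since $\det S_X$ is odd, $S_X$ is
glued from $M\oplus N$ along an anti-isometry of $q(M)$ onto the $2$-part of
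$q(N)$. The form $q(M)$ has group $(\Z/2\Z)^{10}$ and integral values. Hence
$N=R(-2)$, where $R$ is even and positive definite, of rank $10$ and
determinant~$7$. The gluing map amounts to an isometry $L_{10}/2L_{10}\to R/2R$ for
the quadratic forms $\frac12\intf{x,x}\bmod2$.

Conversely, such an isometry exists for every such $R$: both determinants are $-1$
modulo $8$, so both Arf invariants vanish. It is unique up to $\OG(L_{10})$ by
Theorem~\ref{thm:lift}. The glued lattice is isomorphic to $S_X$ by
Remark~\ref{rem:genus}, and $R(-2)$ has no $(-2)$-vectors. So the orbits correspond
to the isomorphism classes of the lattices $R$.

As $q(R)\cong-q(A_6)$, these are the orthogonal complements of $A_6$ in the
positive definite even unimodular lattices of rank $16$, namely $E_8\oplus E_8$ and
$D_{16}^+$ \cite[Chapter V]{Serre}. Each of the two contains a single $A_6$ up to
its Weyl group. The complements have root lattices $E_8\oplus A_1$ and $D_9$. Hence
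there are exactly two orbits.

By Witt's theorem and Theorem~\ref{thm:lift}, the group $\OG(L_{10})$ is transitive
on the non-isotropic classes of $L_{10}/2L_{10}$, so each of them contains a
$(-2)$-vector. Thus $K$ is the whole root lattice of $R$. It is primitive in $R$,
since $E_8\oplus A_1$ and $D_9$ have no proper even overlattices. So
$K/2K\to R/2R\cong M/2M$ is injective, and the root invariants are
$(E_8\oplus A_1,0)$ and $(D_9,0)$.
\end{proof}

\end{document}
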